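\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}


\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newcommand{\smallbox}{{\vrule height3pt width3pt depth0pt}}

\def\ad{{\rm ad}\,}
\def\rk{{\rm rk}\,}
\def\lc{{\rm lc}}
\def\ind{{\rm ind}\,}
\def\gr{{\rm gr}\,}
\def\Hom{{\rm Hom}}
\def\End{{\rm End}}
\def\CD{{\cal D}}
\def\CV{{\cal V}}
\def\CN{{\cal N}}
\def\CP{{\cal P}}
\def\dl{\partial_\ell}
\def\t{\otimes}

\begin{document}


\title{Dixmier's Problem 5 for an Arbitrary Element of Nilpotent Type of the Weyl Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
To an element $u$ of nilpotent type of the first Weyl algebra Dixmier attached ideals $I_n$ of its centralizer. His Problem 5 asks whether $I_{n+1}=I_1I_n$ for large $n$, and Bavula found a family of homogeneous counterexamples. We answer the question for every $u$. The equality holds for large $n$ if and only if $u$ is a polynomial in an element $P$ such that $QP-PQ=1$ for some $Q$. Otherwise it fails at least once among any $\deg u-1$ consecutive large values of $n$, and this bound is sharp. We also give a formula for $I_n$, valid for every $u$ and all large $n$. It shows that $I_{n+r}=gI_n$ for a fixed $r\geq 1$ and a fixed element $g$ of the normalization of the centralizer.
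\end{abstract}


\section{Introduction}

Throughout, $K$ is a field of characteristic zero and $A_1$ is the {\em first Weyl algebra} over $K$, with generators $X$, $Y$ and relation $[Y,X]=YX-XY=1$. We write $\deg$ for the total degree in $X$ and $Y$. By results of Amitsur, \cite{Ami}, and Dixmier, \cite{Dix}, the centralizer $C(u)$ of a non-scalar element $u\in A_1$ is commutative and is a free $K[u]$-module of finite rank. It is the first of the spaces $N(u,n)=\ker (\ad u)^{n+1}$, $n\geq 0$, whose union $N(u)$ is a subalgebra of $A_1$. The element $u$ has {\em nilpotent type} if $N(u)\neq C(u)$. Such an element has {\em strongly nilpotent type} if $N(u)=A_1$, and {\em weakly nilpotent type} otherwise. Dixmier proved that the elements of strongly nilpotent type are the images of the non-scalar polynomials in $X$ under automorphisms (Theorem 9.1, \cite{Dix}).

The paper \cite{Dix} ends with six problems. For the solutions of Problems 3 and 6 see Joseph, \cite{Jos}, and Bavula, \cite{Bav6}. Problem 1 asks whether every algebra endomorphism of $A_1$ is an automorphism. A positive answer is announced in the preprint of Zheglov, \cite{Zhe}, which we do not use. Guccione, Guccione and Valqui, \cite{GGV}, proved that $[Q,P]=1$ implies $C(P)=K[P]$. Problem 5 concerns the subspaces
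$$ I_n=(\ad u)^nN(u,n), \quad n\geq 0. $$
For $u$ of nilpotent type these are nonzero ideals of $C(u)$, and $I_mI_n\subseteq I_{m+n}$.

\medskip
{\bf Dixmier's Problem 5, \cite{Dix}}: {\em for $u$ of nilpotent type, does the equality $I_{n+1}=I_1I_n$ hold for all large $n$?}
\medskip

Bavula, \cite{Bav5}, showed that it need not. For $u=\alpha (YX)X$, where $\alpha$ is a polynomial of degree $d\geq 1$, he proved that
\begin{equation}\label{bav}
I_n=u^{n-\lfloor n/(d+1)\rfloor }K[u].
\end{equation}
His computation rests on the homogeneity of $u$ for the $\mathbb{Z}$-grading of $A_1$. Our first theorem decides the problem for every element of nilpotent type.

\begin{theorem}\label{main}
Let $u\in A_1$ be of nilpotent type. The following are equivalent.
\begin{enumerate}
\item $I_{n+1}=I_1I_n$ for all large $n$.
\item $I_{n+1}=I_1I_n$ for all $n\geq 0$.
\item $u\in K[P]$ for some $P,Q\in A_1$ with $[Q,P]=1$.
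\end{enumerate}
If these conditions fail, then among any $\deg u-1$ consecutive, sufficiently large integers there is an $n$ with $I_{n+1}\neq I_1I_n$. For no value of $\deg u\geq 3$ can the number $\deg u-1$ be lowered.
\end{theorem}

One would like to replace condition 3 by ``$u$ has strongly nilpotent type''. We do not prove this: it is equivalent to a positive answer to Problem 1 (Corollary \ref{pr1}).

Formula (\ref{bav}) gives $I_{n+d+1}=u^dI_n$. The second theorem says that a periodicity of this kind always holds, so it is a corrected form of Problem 5.

\begin{theorem}\label{period}
Let $u\in A_1$ be of nilpotent type. The normalization of $C(u)$ is a polynomial algebra $K[z]$. There are an integer $r\geq 1$ and a nonzero $g\in K[z]$ such that, for all large $n$, $I_n$ is an ideal of $K[z]$ and
$$ I_{n+r}=gI_n. $$
In particular, the set of $n$ with $I_{n+1}=I_1I_n$ is eventually periodic.
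\end{theorem}

Both theorems are deduced from a formula for $I_n$ (Theorem \ref{formula}) in terms of the formal type of a connection on the $z$-line. Where this connection is regular, the order of vanishing of $I_n$ is $\nu n-\lfloor (n-\kappa )/m\rfloor$ for some constants $\nu$, $\kappa$, $m$, as in (\ref{bav}). The irregular case also occurs: for $u=X^{m+1}Y+X$, $m\geq 2$, we find $I_n=u^{m\lceil n/2\rceil}K[u]$.

In Section 2 we identify $N(u)$ with the algebra of all differential operators that preserve a lattice in this connection. In Section 3 we determine the leading coefficients of the operators of large order that map one lattice of a formal connection into another. Theorem \ref{period} is proved in Section 4 and Theorem \ref{main} in Section 5. The examples are in Section 6.

Several ideas come from earlier work. Viewing ad-nilpotent elements as differential operators on the spectrum of the centralizer is standard, see \cite{Dix, DG, BW}. Operators between subspaces of functions on a curve were studied by Smith and Stafford, \cite{SS}, and by Cannings and Holland, \cite{CH}; Section 3 extends this kind of computation to arbitrary formal connections. Lemma \ref{necessary} is an index computation in the manner of Malgrange, \cite{Mal}. The positivity in Lemma \ref{equil} is a known property of strictly ultrametric matrices, \cite{MMS}. The rationality of $C(u)$ is a consequence of a theorem of Bell, Ingalls and Ramkumar, \cite{BIR}.


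\section{The Algebra $N(u)$ as the Stabilizer of a Lattice}

Fix $u$ of nilpotent type and put $C=C(u)$, $k=\deg u$. Let $F=K(u)C$ be the field of fractions of $C$ inside the Weyl skew field. Choose $b\in N(u,1)\setminus C$ and put $h=[b,u]^{-1}b$, so that $[h,u]=1$. By the Jacobi identity, $\ad b$ preserves $C$. Hence $\ad h$ acts on $F$ as $d/du$, and $F$ and $h$ generate the algebra of differential operators
$$ \CD =F[h; d/du]=\bigcup_{n\geq 0}\CD_{\leq n}, \qquad \CD_{\leq n}=\bigoplus_{j\leq n}Fh^j. $$
For $a\in \CD_{\leq n}$ let $\lc_n(a)\in F$ be the coefficient of $h^n$. Then $(\ad u)^na=(-1)^nn!\,\lc_n(a)$, which also shows that the sum above is direct.

\begin{lemma}\label{diffop}
$N(u,n)=A_1\cap \CD_{\leq n}$ and $I_n=\lc_nN(u,n)$. Every element of $\CD$ has the form $f^{-1}a$ with $0\neq f\in K[u]$ and $a\in N(u)$.
\end{lemma}

{\it Proof}. Let $N_n$ be the kernel of $(\ad u)^{n+1}$ on the left $F$-space $K(u)A_1$. It contains $\CD_{\leq n}=\sum_{j\leq n}Fb^j$. We have $N_0=F$, and $(\ad u)^n$ embeds $N_n/N_{n-1}$ into $F$. Comparing dimensions gives $N_n=\CD_{\leq n}$, and all the assertions follow. {\smallbox}

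\medskip
The formation of $C$, $N(u,n)$ and $I_n$ commutes with extension of the base field. {\em From now on $K$ is algebraically closed, unless stated otherwise.} After a linear change of generators and a rescaling of $u$, we may assume that
\begin{equation}\label{monic}
u=X^k+\sum_{j<k}u_j(Y)X^j .
\end{equation}

We use the following theorem of \cite{BIR}: {\em if the quotient division ring of the ring of differential operators on a smooth irreducible curve embeds over $K$ into that of a second such curve, then the genus of the first curve is at most the genus of the second.}

\begin{lemma}\label{rational}
The normalization of $C$ is a polynomial algebra $K[z]$.
\end{lemma}

{\it Proof}. The quotient division ring of $\CD$ lies in the Weyl skew field, so $F$ has genus zero. It remains to see that $u$ has only one pole. If $c=f(Y)X^j+\cdots \in C$, then the coefficient of $X^{k+j-1}$ in $[u,c]$ is $-kf'(Y)$, so $f$ is a scalar. In each residue class modulo $k$ that contains the $X$-degree of an element of $C$, choose such an element of least $X$-degree. These elements form a $K[u]$-basis of $C$. Hence $[F:K(u)]$ equals the ramification index of the valuation $-\deg_X$ of $F$ over $K(u)$, and this valuation is the only pole of $u$. {\smallbox}

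\medskip
Let $W=K[X]$ be the standard $A_1$-module, on which $Y$ acts as $d/dX$. By (\ref{monic}), $u$ raises degrees by exactly $k$. So $W$ is a free $K[u]$-module of rank $k$.

\begin{lemma}\label{division}
Let $0\neq f\in K[u]$ and $a\in A_1$. If $aW\subseteq fW$, then $a\in fA_1$.
\end{lemma}

{\it Proof}. We may assume that $f$ is monic in $X$, of degree $m$ say. Write $a=fq+a_0$ with $\deg_Xa_0<m$; then $a_0W\subseteq fW$. Identify the dual space of $W$ with $K[[s]]$ by the pairing $\langle \psi ,w\rangle =(\psi (d/dX)w)(0)$. The transpose of $X^jq_j(Y)$ is $q_j(s)(d/ds)^j$. So the transpose of $a_0$ is a differential operator of order less than $m$. It kills the annihilator of $fW$, which has dimension $m$. Therefore $a_0=0$. {\smallbox}

\medskip
The space $\CV =K(u)\t_{K[u]}W$ has dimension $k/[F:K(u)]$ over $F$. The action of $b$ extends from $W$ to $\CV$ by the Leibniz rule, and $\CV$ becomes a $\CD$-module. An element $a\in N(u)$ now acts on $W$ in two ways. The two actions agree, since $fa\in \sum_jCb^j$ for some nonzero $f\in K[u]$ and $W$ is torsion free.

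\begin{proposition}\label{stab}
{\sc (The Algebra $N(u)$ Is a Stabilizer)} $N(u)=\{ a\in \CD \mid aW\subseteq W\}$.
\end{proposition}

{\it Proof}. Let $a=f^{-1}a_1$ be as in Lemma \ref{diffop}. If $aW\subseteq W$, then $a_1W\subseteq fW$, so $a\in A_1\cap \CD =N(u)$ by Lemma \ref{division}. The other inclusion is clear. {\smallbox}

\medskip
For $p\in K$ put $F_p=K((z-p))$, $\CD_p=F_p[h;d/du]$ and $\CV_p=F_p\t_F\CV$. For $c\in K$ put $\widehat{R}=K[[u-c]]$. Applying $\widehat{R}\t_{K[u]}-$ to $\CD$, $\CV$ and $W$ we obtain
$$ \widehat{\CD}=\prod_{u(p)=c}\CD_p, \qquad \widehat{\CV}=\bigoplus_{u(p)=c}\CV_p, \qquad \widehat{W}\subset \widehat{\CV}. $$

{\sc Definition}. Consider a finitely generated module over a Laurent series field, or over a finite product of such fields. A $K$-subspace of it is a {\em lattice} if it lies between two finitely generated modules over the corresponding ring of power series, each of which spans the whole module. For lattices $L$, $L'$ put
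$$[L:L']=\dim_KL/(L\cap L')-\dim_KL'/(L\cap L').$$

Thus $\widehat{W}$ is a lattice. A lattice need not be a module over the power series ring.

\begin{corollary}\label{complete}
$\widehat{R}\t_{K[u]}I_n=\lc_n\{ a\in \widehat{\CD}_{\leq n}\mid a\widehat{W}\subseteq \widehat{W}\}$.
\end{corollary}

{\it Proof}. Put $a^{(j)}=(-\ad u)^ja$. For $a\in \widehat{\CD}_{\leq n}$ and $f\in \widehat{R}$ we have $af=\sum_{j\leq n}\frac{1}{j!}f^{(j)}a^{(j)}$, where $f^{(j)}=d^jf/du^j$. So $a$ preserves $\widehat{W}$ iff $a^{(j)}w\in \widehat{W}$ for all $j\leq n$ and all $w$ in a $K[u]$-basis of $W$. The same criterion holds for $\CD_{\leq n}$ and $W$. These finitely many conditions are left $K[u]$-linear in $a$. The result follows from Proposition \ref{stab} and the flatness of $\widehat{R}$. {\smallbox}


\section{Differential Operators between Two Lattices}

This section is local. Let $E=K((z))$, let $v$ be the valuation of its algebraic closure $\bar{E}$ with $v(z)=1$, and let $D=E[\theta ]$, where $\theta =z\,d/dz$. A {\em connection} is a $D$-module $M$ of finite dimension $\rk M$ over $E$. The multiplicity of a simple connection $S$ in a composition series of $M$ is written $[M:S]$. For $y=f\theta^n+\cdots \in D$ with $f\neq 0$ put
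$$ s(y)=v(f), \qquad M_y=D/Dy. $$
The composition factors of $M_{y_1y_2}$ are those of $M_{y_1}\oplus M_{y_2}$.

For $\omega \in \bigcup_{e\geq 1}K[z^{-1/e}]$ put $e=e(\omega )=[E(\omega ):E]$ and $t=z^{1/e}$. For $m\geq 1$ define the connection
$$ S(\omega ,m)=\bigoplus_{j=0}^{m-1}K((t))\,\ell^j, \quad \mbox{where $\theta$ acts as }\ z\frac{d}{dz}+\omega +\dl , \quad \dl =\frac{d}{d\ell}. $$
Here $\ell$ is an indeterminate. We recall the Levelt--Turrittin classification (\cite{Lev}; Chapter 3, \cite{PS}).
\begin{itemize}
\item Every connection is a direct sum of connections $S(\omega ,m)$.
\item $S(\omega )=S(\omega ,1)$ is simple, with endomorphism ring $K$. Over $\bar{E}$ it splits into the rank one connections defined by the $e$ conjugates of $\omega$.
\item $S(\omega ,m)\simeq S(\eta ,m)$ iff $\eta$ is conjugate to an element of $\omega +\frac{1}{e}\mathbb{Z}$.
\item The submodules of $S(\omega ,m)$ are the kernels of the powers of the endomorphism $\dl$.
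\end{itemize}

On $\bar{E}$ we use the Galois invariant ultrametric pseudo-distance
$$\delta (\eta ,\omega )=\max \{ 0,-v(\eta -\omega )\} .$$
Put $\delta (S(\eta ),\omega )=\sum_{\eta'}\delta (\eta',\omega )$, summed over the conjugates $\eta'$ of $\eta$. Define $\delta (M,\omega )$ for any connection $M$ by adding over its composition factors. It is a sum of $\rk M$ distances.

In the next two lemmas $V=S(\omega ,m)$ and $V^a=\bigoplus_jt^aK[[t]]\ell^j$ for $a\in \mathbb{Z}$.

\begin{lemma}\label{indicial}
Let $0\neq y\in D$. Then $\chi =\chi (y)=e\,(s(y)-\delta (M_y,\omega ))$ is an integer, and $yV^a\subseteq V^{a+\chi}$ for all $a$. There is a nonzero polynomial $\pi$ such that
\begin{equation}\label{lead}
y(t^aq)\equiv t^{a+\chi}\pi (a/e+\dl )q \pmod{V^{a+\chi +1}}
\end{equation}
for all $a$ and all $q\in K[\ell ]$ of degree less than $m$. The map $y:V^a\to V^{a+\chi}$ is bijective for all large $a$, and for every $a$ such that $V^a\cap \ker y=0$.
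\end{lemma}

{\it Proof}. Substitute $\theta +\omega$ for $\theta$ in $y$ and expand the result as $\sum_{j\geq \chi}t^j\pi_j(\theta )$ with $\pi =\pi_\chi \neq 0$. The inclusion and (\ref{lead}) hold for this $\chi$, which we now compute. The least valuation of the coefficients of an operator is additive on products in $\bar{E}[\theta ]$. Factor $y=f(\theta -\eta_1)\cdots (\theta -\eta_n)$ over $\bar{E}$. Then $\chi /e=v(f)-\sum_j\delta (\eta_j,\omega )$. The factors correspond to the composition factors of $\bar{E}\t M_y$. A rank one connection determines its $\eta_j$ up to a logarithmic derivative, which has valuation $\geq 0$. So the sum is $\delta (M_y,\omega )$.

If $\pi (a'/e)\neq 0$ for all integers $a'\geq a$, then $y:V^a\to V^{a+\chi}$ is bijective by (\ref{lead}) and completeness. Otherwise take the largest $a'\geq a$ with $\pi (a'/e)=0$. Then $y(t^{a'})\in V^{a'+\chi +1}=yV^{a'+1}$, which gives a nonzero element of $V^a\cap \ker y$. {\smallbox}

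\medskip
Put $\gamma (y)=m\chi (y)+[M_y:S(\omega )]$. Then $\gamma (y_1y_2)=\gamma (y_1)+\gamma (y_2)$.

\begin{lemma}\label{necessary}
If $L,L'$ are lattices in $V$ and $yL\subseteq L'$, $y\neq 0$, then $\gamma (y)\geq [L:L']$.
\end{lemma}

{\it Proof}. For large $a$, the operator $y$ induces a map $L/V^a\to L'/V^{a+\chi}$. By Lemma \ref{indicial}, its kernel has dimension at most $\dim \ker (y|_V)$. Counting dimensions gives
$$ [L:L']-m\chi \leq \dim \ker (y|_V)=\dim \Hom_D(M_y,V)\leq [M_y:S(\omega )]. $$
The last inequality holds because the socle of $V$ is $S(\omega )$. {\smallbox}

\medskip
For a lattice $L$ in $S(\omega ,m)$ put $\ind L=[V^0:L]$. For $j=am+a'$ with $0\leq a'\leq m$ define
$$ \Phi^j=V^{a+1}\oplus \bigoplus_{0\leq i<m-a'}Kt^a\ell^i . $$
These lattices form a decreasing chain, with $\Phi^{am}=V^a$ and $\ind \Phi^j=j$. By (\ref{lead}),
\begin{equation}\label{flag}
y\Phi^j\subseteq \Phi^{j+m\chi (y)}\quad \mbox{for all } 0\neq y\in D.
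\end{equation}

For the rest of the section let
$$ V=\bigoplus_{i=1}^lV_i, \qquad V_i=S(\omega_i,m_i), $$
where the $S_i=S(\omega_i)$ are pairwise non-isomorphic. The index $i$ on $e$, $t$, $\chi$, $\gamma$, $\Phi$ refers to $V_i$. Put $\rho_i=m_ie_i=\rk V_i$ and
\begin{equation}\label{tau}
\tau_i(M)=\delta (M,\omega_i)-\frac{[M:S_i]}{\rho_i}, \quad \mbox{so that}\quad \gamma_i(y)=\rho_i\big( s(y)-\tau_i(M_y)\big) .
\end{equation}

{\sc Definition}. A lattice $L\subset V$ is {\em split} if $L=\bigoplus L_i$ with $L_i\subset V_i$ and $\dl L_i\subseteq L_i$.

\begin{lemma}\label{construct}
Let $L$ be a split lattice in $V$.
\begin{enumerate}
\item There is a monic $y'\in D$ such that all composition factors of $M_{y'}$ are among the $S_i$ and $y'L_i=\Phi_i^{\ind L_i+\gamma_i(y')}$ for all $i$.
\item There is a monic $y''\in D$ such that all composition factors of $M_{y''}$ are among the $S_i$ and $y''\Phi_i^{\ind L_i-\gamma_i(y'')}\subseteq L_i$ for all $i$.
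\item For any simple connection $T$ and any integers $j_1,\ldots ,j_l$ there is a monic $y\in D$ such that $M_y\simeq T$ and $y\Phi_i^{j_i}\subseteq \Phi_i^{j_i+\gamma_i(y)}$ for all $i$.
\end{enumerate}
\end{lemma}

{\it Proof}. For $0\neq w\in S_i\subseteq V_i$ let $y_w$ be the monic generator of the annihilator of $w$. Then $M_{y_w}\simeq S_i$. The kernel of $y_w$ on $V$ is $\Hom_D(S_i,V)$, so it equals $Kw$.

1. {\it Claim}: {\em if $U_i\subset V_i$ are finite dimensional and $\dl$-stable, then $U=\bigoplus U_i$ is the kernel on $V$ of a monic $y'$ such that $M_{y'}$ has the composition factors of $\bigoplus S_i^{\dim U_i}$.} Indeed, if $U\neq 0$, choose $0\neq w\in U_i\cap \ker \dl$ for some $i$. Apply induction to $y_wU$, and multiply the resulting operator on the right by $y_w$.

Now choose $a$ with $V_i^a\subseteq L_i$ for all $i$. Let $U_i$ consist of the elements of $L_i$ that involve only powers of $t_i$ with exponent less than $a$. Then $U_i$ is $\dl$-stable, $L_i=V_i^a\oplus U_i$, and $\ind L_i=m_ia-\dim U_i$. For $y'$ as in the claim, Lemma \ref{indicial} gives $y'L_i=y'V_i^a=V_i^{a+\chi_i(y')}$. This is the assertion.

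2. Pair $V_i^\vee =S(-\omega_i,m_i)$ with $V_i$ as follows. The value $\langle f\ell^j,f'\ell^{j'}\rangle$ is $(-1)^jj!\,j'!$ times the constant term of $ff'$ if $j+j'=m_i-1$, and is zero otherwise. Both $\dl$ and $\theta$ are skew for this pairing. So the adjoint of $y$ is $y^*$, where $*$ is the anti-automorphism of $D$ that fixes $E$ and sends $\theta$ to $-\theta$. The connection $M_{y^*}$ is dual to $M_y$. Hence $\gamma_i(y)$, computed for $V_i^\vee$, equals $\gamma_i(y^*)$, computed for $V_i$.

The map $L\mapsto L^\perp$ is an inclusion reversing bijection between lattices, and it preserves splitness. Moreover, $(\Phi_i^j)^\perp =\Phi_i^{m_i-j}$ and $\ind L_i^\perp =m_i-\ind L_i$. Statement 1, applied to $L^\perp$, gives an operator $y'$ with
$$ y'L_i^\perp =\big( \Phi_i^{\ind L_i-\gamma_i(y'^*)}\big)^\perp . $$
Take $y''=\pm y'^*$.

3. For the indices $i$ with $S_i\not\simeq T$, any $y$ with $M_y\simeq T$ will do, by (\ref{flag}). If $T\simeq S_i$, write $j_i=am_i+a'$ with $0\leq a'<m_i$, and take $y=y_w$ for $w=t_i^a$. Then $\pi (a/e_i)=0$ in (\ref{lead}), so $\pi (a/e_i+\dl )$ lowers the degree in $\ell$. Hence $y\Phi_i^{j_i}\subseteq \Phi_i^{j_i+m_i\chi_i(y)+1}$. {\smallbox}

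\begin{lemma}\label{equil}
There are $\lambda \in \mathbb{Q}$, positive numbers $w_1,\ldots ,w_l$ with sum $1$, and a connection $M_0$ of rank $r$ with the following properties.
\begin{enumerate}
\item Every $S_i$ is a composition factor of $M_0$, and $\tau_i(M_0)=r\lambda \in \mathbb{Z}$ for all $i$.
\item $\sum_iw_i\tau_i(M)\geq \lambda \,\rk M$ for every connection $M$.
\end{enumerate}
\end{lemma}

{\it Proof}. Let $\Sigma$ be the set of all conjugates of all the $\omega_i$. Put $G(x,x')=\delta (x,x')$ for $x\neq x'$ in $\Sigma$, and $G(x,x)=-1/\rho_i$ if $x$ is conjugate to $\omega_i$.

{\it Claim}: {\em every non-empty $\Sigma'\subseteq \Sigma$ carries positive rational weights $\mu (x)$ with sum $1$ such that $\lambda =\sum_{x'\in \Sigma'}G(x,x')\mu (x')$ does not depend on $x\in \Sigma'$ and is less than the diameter $\Delta$ of $\Sigma'$.}

If $\Delta =0$, take $\mu (x)$ proportional to $-1/G(x,x)$. If $\Delta >0$, the relation $\delta <\Delta$ divides $\Sigma'$ into at least two classes, at mutual distance $\Delta$. By induction they carry weights with constants $\lambda_j<\Delta$. Define $\lambda$ by
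\begin{equation}\label{rec}
\frac{1}{\Delta -\lambda}=\sum_j\frac{1}{\Delta -\lambda_j},
\end{equation}
and multiply the weights on the $j$-th class by $c_j=(\Delta -\lambda )/(\Delta -\lambda_j)$. On that class the sum becomes $c_j\lambda_j+(1-c_j)\Delta =\lambda$. This proves the claim.

Take $\Sigma'=\Sigma$. Averaging over the Galois group, we may assume that $\mu$ is Galois invariant. Put $w_i=e_i\mu (\omega_i)$. Choose $r$ such that $r\lambda$ and all $r\mu (\omega_i)$ are integers, and let $M_0=\bigoplus S_i^{r\mu (\omega_i)}$. Then $\rk M_0=r$ and $\tau_i(M_0)=r\sum_xG(\omega_i,x)\mu (x)=r\lambda$.

It suffices to prove statement 2 for $M=S(\eta )$. By Galois invariance,
$$\sum_iw_i\delta (M,\omega_i)=e(\eta )\sum_{x\in \Sigma}\delta (\eta ,x)\mu (x).$$
If $\eta =\omega_j$, the right side is $e_j\lambda +w_j/\rho_j$, and statement 2 is an equality. If $M$ is none of the $S_j$, let $x_0\in \Sigma$ be nearest to $\eta$. The ultrametric inequality gives $\delta (\eta ,x)\geq \delta (x_0,x)\geq G(x_0,x)$ for all $x\in \Sigma$. So the right side is at least $e(\eta )\lambda$. {\smallbox}

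\begin{theorem}\label{local}
{\sc (Leading Coefficients of Operators between Split Lattices)} Let $L$, $L'$ be split lattices in $V$. Put $\kappa_i=[L_i:L_i']$ and
\begin{equation}\label{sigma}
\sigma (n)=\min_{\rk M=n}\ \max_i\ \Big\lceil \tau_i(M)+\frac{\kappa_i}{\rho_i}\Big\rceil .
\end{equation}
\begin{enumerate}
\item $\sigma (n)\geq \lambda n+\sum_iw_i\kappa_i/\rho_i$ for all $n$, and $\sigma (n+r)=\sigma (n)+r\lambda$ for all large $n$.
\item For all large $n$, the coefficients of $\theta^n$ in the operators $y$ of order at most $n$ with $yL\subseteq L'$ form the set $z^{\sigma (n)}K[[z]]$.
\end{enumerate}
\end{theorem}

{\it Proof}. 1. The inequality follows from Lemma \ref{equil}.(2). Replacing $M$ by $M\oplus M_0$ shows that $\sigma (n+r)\leq \sigma (n)+r\lambda$. So, for fixed $n$, the integers $\sigma (n+qr)-qr\lambda$ are non-increasing in $q$ and bounded below. They are therefore eventually constant.

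2. If $y$ has order $n$ and $yL\subseteq L'$, then $s(y)\geq \sigma (n)$ by Lemma \ref{necessary} and (\ref{tau}).

Conversely, take $y'$ for $L$ and $y''$ for $L'$ as in Lemma \ref{construct}. Fix $q$ such that the composition factors of $M_{y'}\oplus M_{y''}$ occur, with multiplicities, in $M_0^q$. By statement 1, for large $n$ the minimum in (\ref{sigma}) is attained at a connection $M=M_1\oplus M_0^q$. Remove the composition factors of $M_{y'}\oplus M_{y''}$ from those of $M$, and apply Lemma \ref{construct}.(3) to the remaining ones in turn. The product of the resulting operators is a monic $y_0$ with
$$y_0y'L_i\subseteq \Phi_i^{\ind L_i+\gamma_i(y_0y')} \quad \mbox{for all } i.$$
Let $0\neq f\in z^{\sigma (n)}K[[z]]$ and $y=y''fy_0y'$. Then $y=f\theta^n+\cdots$, and $M_y$ has the composition factors of $M$. By (\ref{tau}), $\gamma_i(y)\geq \kappa_i=\ind L_i'-\ind L_i$. Using (\ref{flag}) for the operator $f$, we obtain
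$$ fy_0y'L_i\subseteq \Phi_i^{\ind L_i+\gamma_i(y)-\gamma_i(y'')}\subseteq \Phi_i^{\ind L_i'-\gamma_i(y'')}. $$
Hence $yL_i\subseteq L_i'$ for all $i$. {\smallbox}


\section{The Ideals $I_n$ of an Element of Nilpotent Type}

We return to the notation of Section 2. The lattice $\widehat{W}$ need not be split, so we first attach split lattices to it.

Fix $c\in K$. For each $p$ with $u(p)=c$, apply Section 3 with the local parameter $z-p$. Let $S_{p,i}=S(\omega_{p,i})$ be the distinct composition factors of $\CV_p$. Let $m_{p,i}$ be the largest $m$ such that $S(\omega_{p,i},m)$ is a direct summand of $\CV_p$. Put
$$ V_p=\bigoplus_iS(\omega_{p,i},m_{p,i}), \qquad \widehat{V}=\bigoplus_{u(p)=c}V_p. $$
Let $\varphi$ and $\psi$ run through the finite dimensional spaces of $\widehat{\CD}$-homomorphisms $\widehat{\CV}\to \widehat{V}$ and $\widehat{V}\to \widehat{\CV}$, respectively. Define
$$ L^+=\sum_\varphi \varphi (\widehat{W}), \qquad L^-=\bigcap_\psi \psi^{-1}(\widehat{W}). $$
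Since $\widehat{V}$ is a direct summand of $\widehat{\CV}$, these are lattices in $\widehat{V}$ and $L^-\subseteq L^+$. Both are stable under all endomorphisms of $\widehat{V}$. So $L^\pm =\bigoplus_pL_p^\pm$, where $L_p^\pm =\bigoplus_iL_{p,i}^\pm$ is a split lattice in $V_p$. Put
$$\kappa_{p,i}=\dim_KL_{p,i}^+/L_{p,i}^-\geq 0.$$

Let $\nu_p$ be the multiplicity of $p$ as a root of the polynomial $u(z)-u(p)$. Let $Z$ be the finite set of those $p$ for which $u(p)$ lies in the support of the finite dimensional $K[u]$-module $K[z]/I_1$.

\begin{theorem}\label{formula}
{\sc (The Ideals $I_n$)} For all large $n$,
$$ I_n=\prod_{p\in Z}(z-p)^{\nu_pn+\sigma_p(n)}\,K[z], $$
where
$$ \sigma_p(n)=\min_{\rk M=n}\ \max_i\ \Big\lceil \delta (M,\omega_{p,i})+\frac{\kappa_{p,i}-[M:S_{p,i}]}{m_{p,i}\,e(\omega_{p,i})}\Big\rceil . $$
\end{theorem}

{\it Proof}. Fix $c$. Inside $\widehat{\CD}$ let $\CN$ be the stabilizer of $\widehat{W}$, let $\CN'$ be the stabilizer of both $L^+$ and $L^-$, and let $\CP =\{ y\mid yL^+\subseteq L^-\}$. Then $\CN \subseteq \CN'$, since operators commute with all $\varphi$ and $\psi$.

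{\it Claim}: {\em $\CP$ and $\CN$ have finite codimension in $\CN'$.} The space $\CP$ is the kernel of the map $\CN'\to \End_K(L^+/L^-)$, which proves the claim for $\CP$. For $\CN$, consider
$$ W^-=\sum_\psi \psi (L^-)\subseteq \widehat{W}\subseteq W^+=\bigcap_\varphi \varphi^{-1}(L^+). $$
Each indecomposable summand of $\widehat{\CV}$ is both a quotient and a submodule of $\widehat{V}$. So $W^-$ and $W^+$ are lattices. They are $\CN'$-stable, and $\CN$ contains the kernel of the map $\CN'\to \End_K(W^+/W^-)$. This proves the claim.

By the claim, for large $n$ the operators of order at most $n$ in $\CN$, in $\CN'$ and in $\CP$ have the same coefficients of $h^n$. The space $\CP$ is the product over $p$ of the spaces $\{ y\in \CD_p\mid yL_p^+\subseteq L_p^-\}$. At $p$ we have $\theta =(z-p)u'(z)h$, and $(z-p)u'(z)$ has valuation $\nu_p$. So Corollary \ref{complete} and Theorem \ref{local} give, for large $n$,
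$$ \widehat{R}\t_{K[u]}I_n=\prod_{u(p)=c}(z-p)^{\nu_pn+\sigma_p(n)}K[[z-p]]. $$
We use this for the finitely many $c\in u(Z)$. For every other $c$, the inclusions $I_1^n\subseteq I_n\subseteq K[z]$ show that $\widehat{R}\t I_n=\widehat{R}\t K[z]$ for all $n\geq 1$. A $K[u]$-submodule of $K[z]$ is determined by its completions, and the theorem follows. {\smallbox}

\medskip
Let $\lambda_p$ be the number $\lambda$ of Lemma \ref{equil} for $V_p$. It is computed from the $\omega_{p,i}$ and $m_{p,i}$ by the recursion (\ref{rec}).

\medskip
{\it Proof of Theorem \ref{period}}. Suppose first that $K$ is algebraically closed. Let $r$ be a common multiple of the periods in Theorem \ref{local}.(1) for $p\in Z$, and put
$$ g=\prod_{p\in Z}(z-p)^{r(\nu_p+\lambda_p)}. $$
By Theorem \ref{formula}, $I_n$ is an ideal of $K[z]$ and $I_{n+r}=gI_n$ for large $n$. The exponents in $g$ are non-negative because $I_n\subseteq K[z]$ for all $n$.

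Now let $K$ be arbitrary. Normalization commutes with the extension to an algebraic closure, and in characteristic zero the affine line has no non-trivial forms. So the normalization of $C$ is again $K[z]$. The property of being an ideal descends. The polynomial $g$, taken monic, is the quotient of the monic generators of $I_{n+r}$ and $I_n$, so it lies in $K[z]$. {\smallbox}

\begin{corollary}\label{regular}
Suppose that $\CV_p$ is regular, that is, all $\omega_{p,i}$ lie in $K$. Put $m=\sum_im_{p,i}$ and $\kappa =\sum_i\kappa_{p,i}$. Then $\sigma_p(n)=-\lfloor (n-\kappa )/m\rfloor$ for all $n\geq \kappa$.
\end{corollary}

{\it Proof}. Replace each composition factor of $M$ that is not among the $S_{p,i}$ by copies of $S_{p,1}$ of the same total rank. This does not increase any $\tau_i(M)$. So we may take $M=\bigoplus S_{p,i}^{n_i}$ with $\sum n_i=n$. For an integer $s\leq 0$, the inequalities $\kappa_{p,i}-n_i\leq sm_{p,i}$ have such a solution iff $n\geq \kappa -sm$. {\smallbox}

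\medskip
The next corollary tells when the factor $g$ in Theorem \ref{period} can be replaced by the ideal $I_r$.

\begin{corollary}
There is an $r\geq 1$ with $I_{n+r}=I_rI_n$ for all large $n$ iff $\kappa_{p,i}=0$ for all $p\in Z$ and all $i$.
\end{corollary}

{\it Proof}. Suppose that all $\kappa_{p,i}$ vanish, and take $r$, $g$ as above. Then $\sigma_p(qr)=qr\lambda_p$, by Theorem \ref{local}.(1) and Lemma \ref{equil}.(1). So $I_{qr}=g^qK[z]$ for large $q$, and $I_{n+qr}=I_{qr}I_n$ for large $n$.

Conversely, let $I_{n+r}=I_rI_n$ for large $n$. Then $I_r$ vanishes at $p$ to the order $r(\nu_p+\lambda_p)$. Since $I_r^q\subseteq I_{qr}$, we get $\sigma_p(qr)\leq qr\lambda_p$ for large $q$. The inequality in Theorem \ref{local}.(1) now forces $\kappa_{p,i}=0$. {\smallbox}


\section{Solution to Dixmier's Problem 5 for All Elements of Nilpotent Type}

\begin{lemma}\label{pair}
Let $K$ be arbitrary, $[Q,P]=1$, and $u=f(P)$ for a non-constant polynomial $f$. Then $C(u)=K[P]$, $N(u)=K\langle P,Q\rangle$ and $I_n=f'(P)^nK[P]$ for all $n\geq 0$.
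\end{lemma}

{\it Proof}. The algebra $C(u)$ is commutative and contains $C(P)$. So $C(u)=C(P)$, which is $K[P]$ by \cite{GGV}. Apply Lemma \ref{diffop} with $b=Q$. Any $a\in N(u,n)$ equals $\sum_{j\leq n}a_jQ^j$ with $a_j\in K(P)$. The element $(\ad P)^na=(-1)^nn!\,a_n$ lies in $A_1$ and commutes with $P$, so $a_n\in K[P]$. By induction, $N(u,n)=\sum_{j\leq n}K[P]Q^j$. It remains to note that $Q=f'(P)h$. {\smallbox}

\medskip
The next lemma is needed only to obtain the bound $k-1$ instead of $k$.

\begin{lemma}\label{cyclic}
Let $u\in A_1$ have total degree $k$ and the form {\rm (\ref{monic})}. Suppose that the right module $T=A_1/uA_1$ has an endomorphism $\phi$ whose minimal polynomial has degree $k$. Then $u\in K[X-\alpha Y]$ for some $\alpha \in K$.
\end{lemma}

{\it Proof}. The $K[Y]$-module $T$ is free of rank $k$. Every subquotient $A_1$-module of $T$ is free over $K[Y]$, since its torsion is a finite dimensional $A_1$-module, hence zero. Factor the minimal polynomial of $\phi$ into linear factors, in any order. The kernels of the partial products form a chain with $k$ nonzero quotients. So each quotient has rank one. It is therefore simple and isomorphic to $A_1/(X-f(Y))A_1$ for some polynomial $f$.

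We use the filtration by total degree. The multiplicity of $T$ is $k$, and that of such a quotient is $\max \{ 1,\deg f\}$. Hence $f=\alpha Y+\beta$, and the characteristic variety of the quotient is the line $x=\alpha y$. On the generalized eigenspace of $\phi$ for an eigenvalue $c$, the map $\phi -c$ embeds each quotient $\ker (\phi -c)^{j+1}/\ker (\phi -c)^j$ into the preceding one. So only one $\alpha$ occurs in this eigenspace.

Suppose that two values of $\alpha$ occur in $T$. Then $T=T_1\oplus T_2$, where the $T_j$ are nonzero and their characteristic varieties meet only at the origin. For the induced filtrations, $\gr T_1$ and $\gr T_2$ are ideals of $\gr T=K[x,y]/(\bar{u})$, where $\bar{u}$ is the leading form of $u$. Their intersection is supported at the origin, so it is zero. Thus leading terms from $T_1$ and $T_2$ never cancel, and the filtration of $T$ is the direct sum of the filtrations of $T_1$ and $T_2$. Its term of degree zero is spanned by the class of $1$. This class must then lie in $T_1$ or in $T_2$, which is impossible because it generates $T$.

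So there is only one $\alpha$. The element $X'=X-\alpha Y$ acts locally finitely on each quotient, hence on $T$. Therefore $uA_1$ contains a nonzero polynomial in $X'$. The degree in $Y$ with respect to the generators $X'$, $Y$ is additive, so $u\in K[X']$. {\smallbox}

\medskip
{\it Proof of Theorem \ref{main}}. Lemma \ref{pair} gives $3\Rightarrow 2$, and $2\Rightarrow 1$ is trivial. The sharpness is shown in Proposition \ref{ex}.(1) below. Condition 3 is equivalent to
\begin{equation}\label{star}
C=K[z] \quad \mbox{and} \quad I_1=u'(z)K[z].
\end{equation}
One implication is Lemma \ref{pair}. For the other, an element $Q\in N(u,1)$ with $\lc_1(Q)=u'(z)$ satisfies $[Q,z]=1$. Condition (\ref{star}) is unaffected by extension of the base field, so we may assume that $K$ is algebraically closed. Condition 3 holds if $k=1$, so let $k\geq 2$.

Suppose that the equality in Problem 5 holds for $k-1$ consecutive integers, starting from an $n$ beyond which Theorem \ref{formula} applies. Then
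\begin{equation}\label{run}
I_{n+k-1}=I_1^{k-1}I_n.
\end{equation}
The remaining assertions follow once we deduce (\ref{star}) from (\ref{run}).

\medskip
{\it Case} 1: $F\neq K(u)$. Fix $p\in K$. We have $\rk V_p\leq \dim_F\CV \leq k/2\leq k-1$. Let $\nu_p+s$ be the least order of vanishing at $p$ of an element of $I_1$, and choose $y\in N(u,1)$ such that $\lc_1(y)$ attains it. In the notation of Section 3 for $V_p$, we have $s(y)=s$, and $T=M_y=S(\eta )$ has rank one. Since $y$ preserves each $L_{p,i}^+$, Lemma \ref{necessary} gives
$$ -1\leq \tau_i(T)\leq s \quad \mbox{for all } i. $$

Suppose that $s\geq 0$; then $p\in Z$. The distance $\delta (\eta ,\omega_i)$ is $0$ if $T\simeq S_i$ and is $\tau_i(T)$ otherwise, so it is at most $s$. As $\eta$ is Galois invariant, all conjugates of all the $\omega_i$ lie within distance $s$ of one another. Put $\rho =\rk V_p$. At least one of the $\rho$ terms of $\delta (V_p,\omega_i)$ is zero. Therefore
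$$ \tau_i(V_p)\leq s(\rho -1)-1/e_i\leq s\rho -1. $$
The second inequality is clear for $s\geq 1$. For $s=0$ it holds because $\omega_i-\eta \in K$, so that $e_i=1$. The connection $M'=V_p\oplus T^{k-1-\rho}$ thus has rank $k-1$ and satisfies $\tau_i(M')\leq (k-1)s-1$ for all $i$. Adding $M'$ to $M$ in (\ref{sigma}) gives
$$ \sigma_p(n+k-1)\leq \sigma_p(n)+(k-1)s-1. $$
But (\ref{run}) and Theorem \ref{formula} give $\sigma_p(n+k-1)=\sigma_p(n)+(k-1)s$, a contradiction.

So $s=-1$ for every $p$, that is, $I_1K[z]=u'(z)K[z]$. For $y\in N(u,1)$ the derivation $\ad y$ acts on $F$ as $\xi \,d/dz$, where $\xi =\lc_1(y)/u'(z)$. These $\xi$ are polynomials without a common root. Each such derivation preserves $C$ and $K[z]$. It therefore preserves the conductor $\{ a\in K[z]\mid aK[z]\subseteq C\} =fK[z]$, where $f\neq 0$. So $f$ divides $\xi f'$ for every $\xi$, and hence $f$ has no root. Thus $C=K[z]$, and (\ref{star}) follows.

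\medskip
{\it Case} 2: $F=K(u)$. Then $C=K[u]$, and we may take $z=u$. Write $I_1=fK[u]$. We must show that $f$ is a scalar. Suppose that $f(c)=0$, and choose $y\in N(u,1)$ with $[y,u]=f$. Then $y$ preserves $(u-c)W$. Let $q$ be the minimal polynomial of $y$ on $W/(u-c)W$, and let $j\leq k$ be its degree. By Lemma \ref{division}, $(u-c)^{-1}q(y)\in A_1$. So $f^j/(u-c)\in I_j$. If $j\leq k-1$, then
$$ I_{n+k-1}\supseteq I_jI_1^{k-1-j}I_n\supseteq (u-c)^{-1}I_1^{k-1}I_n, $$
contrary to (\ref{run}). So $j=k$. Left multiplication by $y$ is an endomorphism of $A_1/(u-c)A_1$, and by Lemma \ref{division} its minimal polynomial is $q$. By Lemma \ref{cyclic}, $u$ is a polynomial in a linear element. That element lies in $C=K[u]$, which is impossible for $k\geq 2$. {\smallbox}

\medskip
For related reformulations of Problem 1 see \cite{Zha}.

\begin{corollary}\label{pr1}
Let $K$ be arbitrary. Problem 5 has a negative answer for every element of weakly nilpotent type iff every algebra endomorphism of $A_1$ is an automorphism.
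\end{corollary}

{\it Proof}. If every endomorphism is an automorphism, then an element satisfying condition 3 of Theorem \ref{main} has $N(u)=K\langle P,Q\rangle =A_1$, by Lemma \ref{pair}. Conversely, let $[Q,P]=1$ and $K\langle P,Q\rangle \neq A_1$. By the same lemma, $P$ has weakly nilpotent type and satisfies the equality in Problem 5. {\smallbox}


\section{Two Families of Examples}

In this section $K$ is arbitrary.

\begin{lemma}\label{basis}
Let $u$ be of nilpotent type with $C(u)=K[u]$. Suppose that the elements $y_n\in N(u,n)$, $n\geq 0$, are linearly independent modulo $uA_1$, and that $\lc_n(y_n)\in K^*u^{a_n}$. Then $I_n=u^{a_n}K[u]$ for all $n$.
\end{lemma}

{\it Proof}. By induction on $n$, every element of $N(u,n)$ equals $\sum_{j\leq n}f_jy_j$ with $f_j\in K[u,u^{-1}]$. Suppose that some $f_j$ is not a polynomial. Multiplying by the least power of $u$ that clears all denominators, we obtain a linear dependence of the $y_j$ modulo $uA_1$. So all $f_j$ are polynomials. {\smallbox}

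\begin{proposition}\label{ex}
Let $m\geq 2$.
\begin{enumerate}
\item For $u=X^mY$ we have $I_n=u^{n-\lfloor n/m\rfloor}K[u]$ for all $n$. Hence $I_{n+1}\neq I_1I_n$ exactly when $m=\deg u-1$ divides $n+1$.
\item For $u=X^{m+1}Y+X$ we have $I_n=u^{m\lceil n/2\rceil}K[u]$ for all $n$.
\end{enumerate}
\end{proposition}

{\it Proof}. In both cases $u=a(X)Y+a_0(X)$. An element of $C(u)$ of degree $j$ in $Y$ has leading coefficient in $Ka^j$, so $C(u)=K[u]$ by induction on $j$.

1. This case can also be read off from the description of $N(u)$ for homogeneous $u$ in \cite{Bav5}. Since $[XY,u]=(m-1)u$, the element $XY$ lies in $N(u,1)$ and has leading coefficient in $K^*u$. The element $uY^{m-1}=X^mY^m$ is a polynomial of degree $m$ in $XY$. So $Y^{m-1}$ lies in $N(u,m)$ and has leading coefficient in $K^*u^{m-1}$. Put $y_{mj+i}=(XY)^iY^{(m-1)j}$ for $0\leq i<m$. The leading forms of these elements for the total degree are distinct monomials not divisible by $x^my$. So Lemma \ref{basis} applies.

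2. We have $[X^{-m},u]=m$ and
$$ b:=u^mX^{-m}=\prod_{j=1}^m(X^mY+1-jX^{m-1})\in A_1, $$
where $j$ increases from left to right. So $b\in N(u,1)$ and $\lc_1(b)=mu^m$. Modulo $X^mA_1$ we have $b\equiv 1-\binom{m+1}{2}X^{m-1}$ and $u^{m-1}\equiv X^{m-1}$. Hence
$$ b':=X^{-m}\Big( b-1+\binom{m+1}{2}u^{m-1}\Big) $$
lies in $A_1\cap \CD_{\leq 2}=N(u,2)$, and $\lc_2(b')=m^2u^m$. Put $y_{2j}=b'^j$ and $y_{2j+1}=bb'^j$.

Give $X$ weight $-1$ and $Y$ weight $m$. The associated graded algebra is $K[x,y]$, and the leading forms are
$$ \bar{u}=x(1+x^my), \qquad \bar{b}=(1+x^my)^m, \qquad \bar{b}'=x^{-m}(\bar{b}-1), $$
of weights $-1$, $0$ and $m$. A linear dependence of the $y_n$ modulo $uA_1$ would make $(\alpha +\beta \bar{b})\bar{b}'^j$ divisible by $\bar{u}$, for some $j$ and some scalars $\alpha$, $\beta$ not both zero. On the curve $1+x^my=0$ we have $\bar{b}=0$ and $\bar{b}'\neq 0$, so $\alpha =0$. On the line $x=0$ we have $\bar{b}=1$ and $\bar{b}'=my$, so $\beta =0$. This is a contradiction, and Lemma \ref{basis} applies. {\smallbox}

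\medskip
The first family shows that the bound in Theorem \ref{main} is sharp. In the second family $\nu_0=1$, and the order of vanishing of $I_n$ at $0$ grows with slope $m/2\geq 1$. By Corollary \ref{regular}, the connection $\CV_0$ is then irregular. So the term $\delta (M,\omega_{p,i})$ in Theorem \ref{formula} cannot be omitted.

\end{document}
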